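# Semidefinite Relaxation Detection in CDMA Systems with Random Spreading: The Large-System Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**—The semidefinite relaxation (SDR) detector for randomly spread code-division multiple access (CDMA) with binary symbols is analyzed in the large-system limit. At every load and noise level, the optimal value of the relaxation is shown to converge to an explicit variational formula. For loads up to one, the empirical distribution of the detector outputs converges as well, and the same formula determines its limit. Under a condition on one scalar integral, the formula reduces to three fixed-point equations, and every user sees an equivalent single-user Gaussian channel. As a consequence, at any load below one, the ratio of the large-system bit error rate to the single-user bound tends to one as the noise vanishes. The proofs extend the Gaussian comparison method from vector-valued convex programs to a semidefinite program whose solution need not have rank one.

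*Index Terms*—Code-division multiple access (CDMA), Gaussian comparison inequalities, large-system analysis, multiuser detection, random spreading, semidefinite relaxation.

## I. Introduction

Optimum multiuser detection is NP-hard [2]. Large-system analysis tells the designer what a cheaper detector costs in performance, in terms of a few macroscopic parameters. For linear detectors this analysis goes back to [3]. Cottatellucci, Müller, and Debbah [1] carried it out for all linear multistage detectors in asynchronous systems. Corresponding results exist for the optimum detector [4], [5], for message passing [6], and for the box relaxation [14].

The SDR detector [7], [8], which is built on the relaxation of Goemans and Williamson [9], is missing from this list. It has been a standard polynomial-time substitute for maximum-likelihood detection for twenty-five years. The known results include conditions for tightness [10], the diversity order at fixed system size [11], and constant-factor approximation ratios [12], [13]. Recent work on polynomial-time block recovery [15] concerns signal-to-noise ratios that grow with the system size. To our knowledge, neither the limiting value nor the limiting error rate of SDR at a fixed noise level has been determined.

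The closest earlier results concern related semidefinite programs for synchronization and community detection. Javanmard, Montanari, and Ricci-Tersenghi [16] predicted their performance by nonrigorous methods of statistical physics, and Montanari and Sen [17] proved the location of the detection threshold. Our fixed-point equations are the CDMA counterpart of the ansatz in [16].

Two standard tools fail here. The SDR output solves $(H^TH+\Lambda)x=H^Ty$ with a diagonal matrix $\Lambda$, so it resembles a linear MMSE estimate. However, $\Lambda$ depends on $H$ and $y$, which rules out the moment recursions of [1]. Gordon's inequality [18], [19], which underlies [14], controls one vector at a time. A semidefinite program optimizes over an unbounded number of vectors jointly.

We resolve this by duality. We construct a limiting semidefinite program on a Hilbert space and show that its dual certificates can be made to depend on finitely many Gaussian variables. Such a certificate can be checked one vector at a time. The sequential conditioning used for this purpose comes from [20], [21]. A comparison inequality was applied after such conditioning by Celentano [22], to prove local convexity of a free energy. Multidimensional versions of Gordon's bound are studied in [23].

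Sections II and III give the notation and the model. Section IV states the general limit theorems, and Section V their scalar form. Section VI discusses consequences, and Section VII concludes. All proofs are in the appendices.

## II. Notation and Definitions

The Euclidean norm is $|\cdot|$, the Frobenius norm is $\|\cdot\|_F$, and $\|\cdot\|$ is a Hilbert space norm or an operator norm. The first standard basis vector of $\mathbb R^d$ is $u$, and $a_+=\max(a,0)$. The standard Gaussian tail function is $Q$.

For $\mathbf v,\mathbf w\in\mathbb R^K$ we write $\langle \mathbf v,\mathbf w\rangle_K=\mathbf v^T\mathbf w/K$. Scalar functions act on such vectors componentwise. A term that tends to zero in probability is written $o_P(1)$.

**Definition 1.** An *admissible pair* $(G,S)$ consists of a standard Gaussian vector $G\in\mathbb R^d$ and a random unit vector $S\in\mathbb R^d$ on the same probability space. The dimension $d$ and the joint law are arbitrary.

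## III. System Model

We consider $K$ equal-power users and spreading factor $N$, with $K/N\to\beta\in(0,\infty)$. The received vector is

$$y=Hb+\sigma z .\tag{1}$$

The entries of $H\in\mathbb R^{N\times K}$ are independent $\mathcal N(0,1/N)$. The symbols $b\in\{\pm1\}^K$ and the noise $z\sim\mathcal N(0,I_N)$ are independent of each other and of $H$. We fix $\sigma>0$ and put $\nu=\sigma/\sqrt\beta$.

The SDR detector solves

$$V_K=\frac1K\min\Big\{|y-Hx|^2+\operatorname{tr}(HYH^T):\ Y\succeq0,\ \ x_k^2+Y_{kk}=1\ \text{for all }k\Big\}.\tag{2}$$

This is the usual program in the lifted variable $X=xx^T+Y$. Imposing $Y=0$ gives maximum-likelihood detection, and dropping the trace term gives the box relaxation.

Let $\hat x$ be the vector part of any optimal solution. The detector outputs $\operatorname{sign}(\hat x)$, and $P_K$ denotes the fraction of wrong decisions.

By factoring $Y$, we can also write (2) as the minimum of $K^{-1}\|H\mathbf S-yu^T\|_F^2$ over matrices $\mathbf S$ with $K$ unit rows and any number of columns. The first column of $\mathbf S$ is $x$.

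## IV. The Relaxation in the Large-System Limit

For an admissible pair define

$$C=\nu^2uu^T+\mathbb E\big[(S-u)(S-u)^T\big],\qquad J(G,S)=\Big\|C^{1/2}-\sqrt\beta\,\mathbb E[GS^T]\Big\|_F^2 ,\tag{3}$$

and let

$$V=\inf_{(G,S)}J(G,S).\tag{4}$$

One may think of $S$ as a typical row of $\mathbf S$, and of $G$ as the normalized interference and noise seen by that user.

**Theorem 1.** *For every $\beta>0$ and $\sigma>0$, $V_K\to V$ in probability.*

Theorem 1 is proved in Appendices I and II. For $d=1$, (3) has the form of the functional in Gordon's bound, which need not be tight for nonconvex problems. The theorem shows that its matrix version is exact once the dimension is left free.

The same variational problem describes the detector outputs.

**Theorem 2.** *Let $\beta\le1$ and $\sigma>0$. There is a probability measure $\mu$ on $[-1,1]$ with the following properties.*

1. *Along every sequence of admissible pairs with $J(G,S)\to V$, the law of the first coordinate $S_1$ converges weakly to $\mu$.*
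2. *For every choice of optimal solutions of (2), the empirical distribution of $b_1\hat x_1,\dots,b_K\hat x_K$ converges weakly to $\mu$, in probability.*
3. *If $\mu(\{0\})=0$, then $P_K\to\mu([-1,0))$ in probability. The hypothesis $\mu(\{0\})=0$ holds for every $\beta<1$.*

Theorem 2 is proved in Appendix III. It also covers random hyperplane rounding [9], under which user $k$ is in error with probability $\arccos(b_k\hat x_k)/\pi$. The average error probability of that rule tends to $\pi^{-1}\int\arccos x\,d\mu(x)$.

## V. Scalar Fixed-Point Equations

For $\alpha\in(0,1)$ and $\omega>0$, let $\eta:\mathbb R\to(-1,1)$ be the inverse of the odd increasing function

$$x\longmapsto(1-\alpha)x+\frac{\alpha\omega x}{\sqrt{1-x^2}} .\tag{5}$$

For $\tau>0$ and a scalar standard Gaussian $G$, put

$$t=1+\tau G,\qquad x=\eta(t),\qquad s=\sqrt{1-x^2},$$

$$\kappa=1-\frac\beta\tau\,\mathbb E[Gx],\qquad \theta=1-\frac\beta\omega\,\mathbb Es .$$

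We call $(\alpha,\omega,\tau)$ a *fixed point* if $\kappa>0$ and

$$\tau^2=\sigma^2+\beta\,\mathbb E(1-x)^2,\qquad \omega^2=\beta\,\mathbb Es^2,\qquad \theta=\alpha\kappa .\tag{6}$$

A fixed point is *stable* if, for some real number $a$,

$$\beta\,\mathbb E\Big[s\,\big(x-1+a(t-x)\big)^2\Big]\le\omega\tau^2(1-\theta a^2).\tag{7}$$

**Theorem 3.** *If a stable fixed point exists, then*

$$V=(\kappa^2\tau^2+\theta^2\omega^2)/\beta .$$

*If in addition $\beta\le1$, then $\mu$ is the law of $\eta(1+\tau G)$, and $P_K\to Q(1/\tau)$ in probability.*

Thus the detector acts on each user like a Gaussian channel with noise variance $\tau^2$, followed by the soft limiter $\eta$. Its multiuser efficiency is $\sigma^2/\tau^2$. Theorem 3 is proved in Appendix IV.

**Theorem 4.**

1. *A fixed point exists for every $\beta\le2$ and $\sigma>0$.*
2. *Every fixed point with $\tau\ge1$ is stable. In particular, this applies whenever $\sigma\ge1$.*
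3. *For every $\beta<1$ there is $c>0$ such that, for all sufficiently small $\sigma$, there is a stable fixed point with $0\le\tau^2-\sigma^2\le e^{-c/\sigma^2}$.*

Theorem 4 is proved in Appendix V.

## VI. Effects of Noise, Load, and Asynchronism

### A. High Signal-to-Noise Ratio

In part 3 of Theorem 4, $\sigma^{-2}-\tau^{-2}\to0$ as $\sigma\to0$. Together with Theorem 3, this gives the following.

**Corollary 1.** *For every $\beta<1$,*

$$\lim_{\sigma\to0}\ \lim_{K\to\infty}\ \frac{\mathbb EP_K}{Q(1/\sigma)}=1 .$$

The asymptotic multiuser efficiency of the linear MMSE detector is $1-\beta$ [3], and no linear multistage detector can exceed it. That of the box relaxation is $1-\beta/2$ [14]. SDR attains efficiency one, as the optimum detector does [24]. It matches the single-user bound in the prefactor as well as in the exponent.

### B. Moderate Signal-to-Noise Ratio

Between the ranges covered by Theorem 4, condition (7) can be checked for given parameters by one-dimensional integration. As an illustration only, a coarse quadrature at $\beta=1$ and $\tau=0.5$ gives $\alpha\approx0.26$, $\omega\approx0.55$, and $\sigma^2\approx0.13$. With $a=0$, the left side of (7) is then about $0.8$ times the right side.

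We have not proved that (7) holds for all $\beta\le1$ and all $\sigma$. Theorems 1 and 2 do not depend on it.

### C. Chip Asynchronism

Suppose the chip pulse is a sinc function of bandwidth $m/(2T_c)$, where $T_c$ is the chip interval and $m$ is an integer. Let the users be spread evenly over the delays $0,T_c/m,\dots,(m-1)T_c/m$.

The shifted pulses are orthogonal, so (2) separates into $m$ synchronous problems of load $\beta/m$. All our results then hold with $\beta/m$ in place of $\beta$. For these delays, the load reduction found in [1] for linear detectors therefore extends to SDR, and Corollary 1 holds for all $\beta<m$.

## VII. Conclusions

The SDR detector admits an exact large-system analysis. Its optimal value is given by (4) at all loads, and its output distribution by Theorem 2 at loads up to one. At a stable fixed point, three scalar equations give the bit error rate. In underloaded systems at high signal-to-noise ratio, the relaxation loses asymptotically nothing against the single-user bound.

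The output distribution in overloaded systems, the full range of validity of (7), and the extension to non-Gaussian chips and general delays remain open.

## Appendix I. The Limiting Program

### A. Gaussian systems

A *Gaussian system* is a probability space with separable $L^2$, together with a linear isometry

$$W:\mathcal C=\mathbb R\oplus L^2\to L^2$$

whose values are centered Gaussian variables. By linearity, these variables are jointly Gaussian. Write $\mathsf z=(1,0)$, identify $L^2$ with $0\oplus L^2$, and define

$$\mathcal H:L^2\to\mathcal C,\qquad \mathcal Hv=v+\sqrt\beta\,W^*v .$$

The operator $\mathcal H$ models $H$, and $\nu\mathsf z$ models the noise. Note that $W^*1=0$.

A *configuration* is a random unit vector $S=(S_1,\dots,S_d)$ on this space. Its errors, residuals, and cost are

$$p_a=S_a-u_a(1+\nu\mathsf z),\qquad r_a=p_a+\sqrt\beta\,W^*S_a,\qquad \operatorname{cost}(S)=\sum_a\|r_a\|^2 .$$

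The Gram matrix of the $p_a$ is the matrix $C$ in (3). The *value* of the system is the infimum of the cost.

**Lemma 1.**

(a) *Let $S$ be a configuration. Let $\tilde p_1,\dots,\tilde p_d$ be vectors in a Hilbert space containing $\mathcal C$, with Gram matrix $\succeq C$. Then $V\le\sum_a\|\tilde p_a+\sqrt\beta W^*S_a\|^2$. In particular, $V\le\operatorname{cost}(S)$.*

(b) *For every admissible pair there is a system in which $S$ is a configuration of cost $J(G,S)$.*

*Proof.* (a) By the Gram inequality, there is a contraction $A$ into $\mathbb R^d$ that maps $\tilde p_a$ to column $a$ of $C^{1/2}$. Let $A_0$ be its restriction to $\mathcal C$, and let $e_1,\dots,e_d$ be the standard basis. Put

$$G_i=-WA_0^*e_i+G_i',$$

where $G'$ is an independent centered Gaussian vector with covariance $I-A_0A_0^*$. Then $G$ is standard Gaussian. Column $a$ of $C^{1/2}-\sqrt\beta\,\mathbb E[GS^T]$ equals $A(\tilde p_a+\sqrt\beta W^*S_a)$, and the claim follows.

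(b) Take the space carrying $(G,S)$ and adjoin an independent sequence of i.i.d. standard Gaussians. Choose an isometry $U:\mathbb R^d\to\mathcal C$ with $UC^{1/2}e_a=p_a$. Let $W$ map $Ue_i$ to $-G_i$, and map an orthonormal basis of $(U\mathbb R^d)^\perp$ to the new Gaussians. Then $r_a=U(C^{1/2}e_a-\sqrt\beta\,\mathbb E[GS_a])$. ∎

### B. The canonical system

Let $\xi_0,\xi_1,\dots$ be i.i.d. standard Gaussians. Enumerate the orthonormal basis of Hermite products as $\varphi_1,\varphi_2,\dots$, in such a way that $\varphi_j$ depends only on $\xi_0,\dots,\xi_{j-1}$. The *canonical system* is defined on this space by

$$W\mathsf z=\xi_0,\qquad W\varphi_j=\xi_j .$$

Every system contains a copy of the canonical one. Indeed, define $\xi_0=W\mathsf z$ and $\xi_j=W\varphi_j(\xi_0,\dots,\xi_{j-1})$ recursively. By induction, these variables are i.i.d. standard Gaussian.

Fix $T$. Let $\mathcal F_T=\sigma(\xi_0,\dots,\xi_T)$, and let $P^\perp$ be the projection onto the orthogonal complement of $\mathsf z,\varphi_1,\dots,\varphi_T$. For $c\in\mathbb R$ and a square-integrable $e$ on any space carrying $\xi_0,\dots,\xi_T$, define

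$$f_e=\operatorname{Var}(e\mid\mathcal F_T)^{1/2},\qquad \rho(e)^2=\mathbb Ee^2-\sum_{j=1}^T(\mathbb E[\varphi_je])^2,$$

$$D(e,c)=\big(\sqrt\beta\,\mathbb E[\xi_0e]-c\nu\big)^2+\sum_{j=1}^T\big(\mathbb E[(\varphi_j+\sqrt\beta\xi_j)e]\big)^2,$$

$$\Gamma(e,c)=D(e,c)+\big(\rho(e)-\sqrt\beta\,\mathbb Ef_e\big)_+^2 .$$

In every system,

$$\|\mathcal He-c\nu\mathsf z\|^2\ge\Gamma(e,c),\quad\text{with equality if $e$ is $\mathcal F_T$-measurable.}\tag{8}$$

To see this, note that the components along $\mathsf z,\varphi_1,\dots,\varphi_T$ contribute $D(e,c)$. The remaining component is $P^\perp e+\sqrt\beta P^\perp W^*e$. Here $\|P^\perp e\|=\rho(e)$. Moreover, $\|P^\perp W^*e\|=\mathbb E[ge]\le\mathbb Ef_e$ for some standard Gaussian $g$ independent of $\mathcal F_T$.

Normalized conditional expectations approximate every canonical configuration in $L^2$. By (8) and continuity, a canonical configuration therefore has the same cost in every system.

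### C. Dual certificates

Let $\psi$ be a bounded function of finitely many $\xi_j$. Define $V(\psi)$ as the infimum of $\operatorname{cost}(S)+2\mathbb E[\psi S_1]$ in the canonical system.

**Lemma 2.** *For every $\delta>0$ and all sufficiently large $T$, there are $\gamma\in\mathbb R$ and a bounded $\mathcal F_T$-measurable $\Lambda$ such that $\gamma-\mathbb E\Lambda\ge V(\psi)-\delta$ and*

$$\Gamma(e,c)+2c\,\mathbb E[\psi(c+e)]+\mathbb E[\Lambda(c+e)^2]\ge\gamma c^2\tag{9}$$

*for all $c$ and all square-integrable $e$ on any space carrying $\xi_0,\dots,\xi_T$.*

*Proof.* *Step 1: duality.* In the canonical system, extend $F(S)=\operatorname{cost}(S)+2\mathbb E[\psi S_1]$ to all finite tuples $S$ of elements of $L^2$. For weights $\lambda+\lambda'=1$, define the *mixture* of $S$ and $S'$ as

$$\Big(\lambda S_1+\lambda'S_1',\ \ \sqrt{\lambda\lambda'}\,(S_1-S_1'),\ \ \sqrt\lambda\,(S_a)_{a\ge2},\ \ \sqrt{\lambda'}\,(S'_a)_{a\ge2}\Big).\tag{10}$$

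This operation averages both $F$ and $|S|^2$. Hence the pairs $(F(S),|S|^2)$ form a convex subset of $\mathbb R\times L^1$.

Put $\Delta=\mathbb E\big||S|^2-1\big|$. Normalizing $S$ to unit length moves it by at most $\sqrt\Delta$ in $L^2$. The function $F$ is convex, and its gradient at unit vectors is bounded by a constant $c_0$ that does not depend on $d$. Therefore, for every $L>0$,

$$F(S)+L\Delta\ge V(\psi)-c_0\sqrt\Delta+L\Delta\ge V(\psi)-\frac{c_0^2}{4L}.$$

Choose $L$ with $c_0^2/(4L)\le\delta/2$. Apply the minimax theorem [25] on the weak-\* compact ball of radius $L$ in $L^\infty$. It gives $\Lambda_0$ with $|\Lambda_0|\le L$ and

$$F(S)+\mathbb E[\Lambda_0(|S|^2-1)]\ge V(\psi)-\delta/2\quad\text{for all }S.$$

Put $\gamma=V(\psi)-\delta/2+\mathbb E\Lambda_0$. Taking $d=1$ and homogenizing yields

$$\|\mathcal He-c\nu\mathsf z\|^2+2c\,\mathbb E[\psi(c+e)]+\mathbb E[\Lambda_0(c+e)^2]\ge\gamma c^2\tag{11}$$

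for all $c$ and all $e$ in the canonical system.

*Step 2: finite dependence.* Define

$$\Lambda=\mathbb E[\Lambda_0\mid\mathcal F_T]+\sqrt{3\operatorname{Var}(\Lambda_0\mid\mathcal F_T)} .$$

By martingale convergence, $\mathbb E\Lambda\le\mathbb E\Lambda_0+\delta/2$ for large $T$. We also take $T$ large enough that $\psi$ is $\mathcal F_T$-measurable.

If $v$ is conditionally Gaussian given $\mathcal F_T$, then $\mathbb E[v^4\mid\mathcal F_T]\le3\,\mathbb E[v^2\mid\mathcal F_T]^2$. The conditional Cauchy–Schwarz inequality gives

$$\mathbb E[\Lambda_0v^2]\le\mathbb E[\Lambda v^2].\tag{12}$$

*Step 3: a conditionally Gaussian representative.* The left side of (9) depends on $e$ only through $e_0=\mathbb E[e\mid\mathcal F_T]$ and $f_e$. It is continuous in $e_0$, so we may assume $P^\perp e_0\ne0$. Write $\rho=\rho(e)$, so that

$$\rho^2=\|P^\perp e_0\|^2+\|f_e\|^2 .$$

Since $\mathcal F_T$ is atomless, we can multiply $f_e$ by an $\mathcal F_T$-measurable sign to obtain $f$ with $\sqrt\beta\,\mathbb Ef=\min(\rho,\sqrt\beta\,\mathbb Ef_e)$.

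On the closed linear span of $\{\xi_j:j>T\}$, consider the map

$$\xi\longmapsto-\rho^{-1}W(P^\perp e_0+f\xi).$$

It maps this span into itself and is a contraction with factor $\|f\|/\rho<1$. Its fixed point satisfies $\rho^2\|\xi\|^2=\|P^\perp e_0\|^2+\|f\|^2\|\xi\|^2$, so $\|\xi\|=1$.

Put $\tilde e=e_0+f\xi$. Given $\mathcal F_T$, this variable is Gaussian with the same mean and variance as $e$. Furthermore,

$$P^\perp W^*\tilde e=(\mathbb Ef)\,W^*\xi=-\frac{\mathbb Ef}{\rho}\,P^\perp\tilde e .$$

Hence $\|\mathcal H\tilde e-c\nu\mathsf z\|^2=\Gamma(e,c)$. Apply (11) to $\tilde e$ and (12) to $c+\tilde e$. This proves (9). ∎

**Lemma 3.** *Every Gaussian system has value $V$. In particular, $V(0)=V$.*

*Proof.* Every system contains the canonical one, so its value is at most $V(0)$.

Conversely, let $S$ be a configuration in any system. Sum (9), with $\psi=0$, over the pairs $(e,c)=(S_a-u_a,u_a)$. By (8) and $|S|=1$,

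$$\operatorname{cost}(S)\ge\gamma-\mathbb E\Lambda\ge V(0)-\delta .$$

All systems therefore have value $V(0)$, and Lemma 1 identifies this number with $V$. ∎

## Appendix II. Proof of Theorem 1

Changing the signs of columns of $H$ reduces the problem to $b=\mathbf 1$. For a column $\mathbf S_a$ of $\mathbf S$, put $(\mathbf e,c)=(\mathbf S_a-u_a\mathbf 1,u_a)$. Its contribution to the objective is $K^{-1}|H\mathbf e-c\sigma z|^2$.

### A. A normal form for the spreading matrix

**Lemma 4.** *Fix $T$. On an enlarged probability space there are independent standard Gaussian vectors $\boldsymbol\xi_0,\dots,\boldsymbol\xi_T\in\mathbb R^K$ and an independent $(N-T-1)\times K$ matrix $\tilde H$ with i.i.d. $\mathcal N(0,1/N)$ entries, with the following property. Let $\boldsymbol\varphi_j=\varphi_j(\boldsymbol\xi_0,\dots,\boldsymbol\xi_{j-1})$, and let $\Pi$ be the projection onto the orthogonal complement of $\boldsymbol\varphi_1,\dots,\boldsymbol\varphi_T$. Then, uniformly in $(\mathbf e,c)$,*

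$$\frac1K|H\mathbf e-c\sigma z|^2=D_K(\mathbf e,c)+\frac1K|\tilde H\Pi\mathbf e|^2+o_P(1)\big(\langle\mathbf e,\mathbf e\rangle_K+c^2\big).\tag{13}$$

*Here $D_K$ is $D$ with expectations replaced by empirical averages. The vectors $\boldsymbol\xi_j$ can be chosen consistently for different $T$.*

*Proof.* Rotate $\mathbb R^N$ so that $z$ points along coordinate $0$. Row $0$ of $H$ is then $\boldsymbol\xi_0^T/\sqrt N$, and $\sigma|z|/\sqrt K\to\nu$ in probability.

Let $\mathbf q_1,\mathbf q_2,\dots$ be the Gram–Schmidt orthonormalization of the $\boldsymbol\varphi_j$. Let $\Pi_j$ project onto the orthogonal complement of $\mathbf q_1,\dots,\mathbf q_j$. Suppose that rows $0,\dots,j-1$ have been treated. Suppose also that the remaining rows form $H_j\Pi_{j-1}$, where $H_j$ is an i.i.d. Gaussian matrix independent of the past.

The vector $\mathbf q_j$ is determined by the past, so $H_j\mathbf q_j$ and $H_j\Pi_j$ are conditionally independent. Rotate the remaining rows so that $H_j\mathbf q_j$ points along the first of them. This does not change the conditional law of $H_j\Pi_j$.

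After adding independent Gaussian components along $\mathbf q_1,\dots,\mathbf q_j$, we can write row $j$ as

$$|H_j\mathbf q_j|\,\mathbf q_j^T+\boldsymbol\xi_j^T\Pi_j/\sqrt N$$

and the later rows as $H_{j+1}\Pi_j$. Here $\boldsymbol\xi_j$ and $H_{j+1}$ are Gaussian and independent of each other and of the past.

By the law of large numbers, row $j$ differs from $(\boldsymbol\varphi_j+\sqrt\beta\boldsymbol\xi_j)^T/\sqrt K$ by $o_P(1)$ in norm. Take $\tilde H=H_{T+1}$. ∎

### B. Upper bound

Choose an $\mathcal F_T$-measurable configuration with cost at most $V+\delta$. Evaluate it componentwise at $\boldsymbol\xi_0,\dots,\boldsymbol\xi_T$. The result is a feasible matrix $\mathbf S$ that is independent of $\tilde H$.

By (13) and the law of large numbers, each column contributes $D(e,c)+\rho(e)^2+o_P(1)$. The equality case of (8) gives $V_K\le V+\delta+o_P(1)$.

### C. Lower bound

We use Gordon's comparison inequality [18] in the following form; see [19, Theorem 3(i)]. Let the matrix $A$ and the vectors $\mathbf h,\mathbf g$ have independent standard Gaussian entries. Let $\mathbf w(\cdot)$ and $F(\cdot)$ be continuous on a compact index set. Then, for every real $\ell$,

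$$\Pr\Big\{\min\big(|A\mathbf w|^2+F\big)<\ell\Big\}\le2\Pr\Big\{\min\big((|\mathbf h||\mathbf w|-\mathbf g^T\mathbf w)_+^2+F\big)\le\ell\Big\}.\tag{14}$$

No convexity is required.

Take $\psi,\Lambda,\gamma$ as in Lemma 2, and evaluate $\psi$ and $\Lambda$ componentwise. Define

$$L_K(\mathbf e,c)=\frac1K|H\mathbf e-c\sigma z|^2+2c\langle\boldsymbol\psi,c\mathbf 1+\mathbf e\rangle_K+\langle\boldsymbol\Lambda,(c\mathbf 1+\mathbf e)^2\rangle_K-\gamma c^2 .$$

Let $A_K(\mathbf e,c)$ be the same expression with its first term replaced by

$$D_K(\mathbf e,c)+\Big(\langle\Pi\mathbf e,\Pi\mathbf e\rangle_K^{1/2}-\sqrt\beta\,\langle\mathbf g,\mathbf e\rangle_K\Big)_+^2 .$$

Combine (13) with (14), conditionally on the $\boldsymbol\xi_j$. We obtain the following transfer principle.

**(T)** Let $\mathcal E_K\subset\{\langle\mathbf e,\mathbf e\rangle_K+c^2\le5\}$ be compact sets that depend only on the $\boldsymbol\xi_j$. If $\min_{\mathcal E_K}A_K\ge\ell-o_P(1)$ for a constant $\ell$, then $\min_{\mathcal E_K}L_K\ge\ell-o_P(1)$.

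We now show that $\min A_K\ge-o_P(1)$ on the whole ball. Realize the rows of $(\boldsymbol\xi_0,\dots,\boldsymbol\xi_T,\mathbf g)$, for all $K$, as one i.i.d. sequence. Almost surely, the empirical law of $(\xi_0,\dots,\xi_T,\psi,\Lambda,g)$ converges, together with the second moments of all $\xi_j$, $\varphi_j$, and $g$. Fix such a realization.

Given any sequence $(\mathbf e_K,c_K)$ in the ball, pass to a subsequence along which $c_K\to c$ and $\langle\mathbf e_K,\mathbf e_K\rangle_K$ converges. We may also assume that the joint empirical law, including $\mathbf e_K$, converges weakly. Let $e$ be the limiting variable. The limiting $g$ is standard Gaussian and independent of $\mathcal F_T$.

All averages that are linear in $\mathbf e_K$ converge to the corresponding expectations, by uniform integrability. For the quadratic averages, put

$$m=\lim\langle\mathbf e_K,\mathbf e_K\rangle_K-\mathbb Ee^2\ge0,\qquad \lambda_0=\operatorname{ess\,inf}\Lambda .$$

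Applying lower semicontinuity to $(\Lambda-\lambda_0)e^2$ gives

$$\liminf\langle\boldsymbol\Lambda,\mathbf e_K^2\rangle_K\ge\mathbb E[\Lambda e^2]+m\lambda_0 .$$

Construct $e'$ by adding to $e$ an independent random sign times a multiple of the indicator of $\{\Lambda<\lambda_0+\varepsilon\}$. Choose the multiple so that the added term has second moment $m$. Then

$$D(e',c)=D(e,c),\qquad \rho(e')^2=\rho(e)^2+m,\qquad \mathbb E[ge]=\mathbb E[ge']\le\mathbb Ef_{e'} .$$

Applying (9) to $e'$ gives $\liminf A_K(\mathbf e_K,c_K)\ge-m\varepsilon$. Since $\varepsilon$ is arbitrary, the claim follows.

By (T) and homogeneity,

$$L_K(\mathbf e,c)\ge-o_P(1)\big(\langle\mathbf e,\mathbf e\rangle_K+c^2\big)\quad\text{uniformly in }(\mathbf e,c).\tag{15}$$

Sum (15) over the columns of any feasible $\mathbf S$. The factors $\langle\mathbf e,\mathbf e\rangle_K+c^2$ add up to at most $5$, whatever the number of columns. The terms containing $\boldsymbol\Lambda$ add up to $\langle\boldsymbol\Lambda,\mathbf 1\rangle_K=\mathbb E\Lambda+o_P(1)$. Since $\delta$ is arbitrary,

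$$\min_{\mathbf S}\Big\{\frac1K\|H\mathbf S-yu^T\|_F^2+2\langle\boldsymbol\psi,\mathbf S_1\rangle_K\Big\}\ge V(\psi)-o_P(1).\tag{16}$$

Taking $\psi=0$ completes the proof. ∎

## Appendix III. Proof of Theorem 2

Throughout this appendix, $\beta\le1$. For a standard Gaussian $g$ and $f>0$, put

$$\chi(f)=\frac{\mathbb E(f|g|-2)_+^2}{2f},$$

and put $\chi(0)=0$. This function is increasing and is positive for $f>0$. If $|w|\le2$ and $\|w\|=f>0$, then

$$f-\mathbb E[gw]=\frac{\|w-fg\|^2}{2f}\ge\chi(f).\tag{17}$$

### A. Uniqueness in the limit

**Lemma 5.** *For every $\delta>0$ there is $\varepsilon>0$ such that, in every system, any two configurations $S,S'$ of cost at most $V+\varepsilon$ satisfy $\|S_1-S_1'\|\le\delta$.*

*Proof.* Assume $\varepsilon\le1$. All constants below are independent of the system and of $d$.

*Step 1: alignment with a Gaussian field.* For a configuration $S$, put $\zeta=(Wr_a)_a$. Given an event $B$ on which $\zeta\ne0$, let $\tilde S=-\zeta/|\zeta|$ on $B$ and $\tilde S=S$ elsewhere.

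The vectors $\tilde p_a=p_a\oplus(\tilde S_a-u_a)1_B$ lie in $\mathcal C\oplus L^2$. Their Gram matrix dominates that of the errors of $\tilde S$. Lemma 1(a), applied to $\tilde S$, gives

$$V\le\sum_a\|r_a+\sqrt\beta W^*(\tilde S_a-S_a)\|^2+4\Pr(B)$$

$$\le\operatorname{cost}(S)-2\sqrt\beta\,\mathbb E\big[(|\zeta|+\zeta^TS)1_B\big]+4(1+\beta)\Pr(B).$$

Put $c_1=2(1+\beta)/\sqrt\beta$. Optimizing over $B$ yields

$$\mathbb E\big(|\zeta|+\zeta^TS-c_1\big)_+\le\frac{\operatorname{cost}(S)-V}{2\sqrt\beta}.\tag{18}$$

*Step 2: the second moments of the residuals agree.* Apply (18) to the mixture (10) of $S$ and $S'$ with equal weights. This mixture is an orthogonal transform of $(S,S')/\sqrt2$, and its residuals transform in the same way. Define

$$\Phi(h,h')=\sqrt{(h^2+h'^2)/2}-(h+h')/2 .$$

Since $\zeta^TS\ge-|\zeta|$ and $\zeta'^TS'\ge-|\zeta'|$, we obtain

$$\mathbb E\big(\Phi(|\zeta|,|\zeta'|)-c_1\big)_+\le\frac{\varepsilon}{2\sqrt\beta}.$$

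For a unit vector $k\in\mathcal C$, put $v=(\langle r_a,k\rangle)_a$, and define $v'$ in the same way. Then

$$\zeta=v\,Wk+\zeta_\perp,\qquad \zeta'=v'\,Wk+\zeta'_\perp,$$

where $(\zeta_\perp,\zeta'_\perp)$ is independent of $Wk$. By Markov's inequality, with probability at least $1/2$ both $|\zeta_\perp|$ and $|\zeta'_\perp|$ are at most $2\sqrt{V+1}$. The function $\Phi$ is Lipschitz and positively homogeneous. Hence, for a constant $c_2$,

$$\mathbb E\big(|g|\,\Phi(|v|,|v'|)-c_2\big)_+\le\varepsilon/\sqrt\beta .$$

Since $g$ is unbounded, $\Phi(|v|,|v'|)\to0$ as $\varepsilon\to0$, uniformly in $k$. Moreover, $|v|,|v'|\le\sqrt{V+1}$, and $\Phi$ vanishes only on the diagonal. Therefore $|v|^2-|v'|^2\to0$ uniformly. Equivalently, the operators

$$R=\sum_a r_a\otimes r_a,\qquad R'=\sum_a r'_a\otimes r'_a$$

satisfy $\|R-R'\|\to0$ uniformly as $\varepsilon\to0$.

*Step 3: the first residuals agree.* The vectors $k_0=\mathsf z$ and $k_{j+1}=Wk_j$ are orthonormal, because $W$ is an isometry into $\mathsf z^\perp$. We have

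$$\mathcal H^*k_0=\sqrt\beta k_1,\qquad \mathcal H^*k_j=k_j+\sqrt\beta k_{j+1}\quad(j\ge1).$$

For an integer $n$, put

$$k=\sum_{j=0}^{n-1}(-\sqrt\beta)^j(1-j/n)\,k_j .$$

Since $\beta\le1$, we have $\langle k,\mathsf z\rangle=1$, $\|k\|\le\sqrt n$, and $\|\mathcal H^*k\|\le n^{-1/2}$.

Now $\langle r_a,k\rangle=\langle S_a-u_a,\mathcal H^*k\rangle-\nu u_a$. It follows that $\|Rk+\nu r_1\|\le2\sqrt{(V+1)/n}$, and the same holds for $R'$ and $r_1'$. Thus

$$\nu\|r_1-r_1'\|\le4\sqrt{(V+1)/n}+\sqrt n\,\|R-R'\| .$$

Taking first $n$ large and then $\varepsilon$ small makes $\|r_1-r_1'\|$ arbitrarily small.

*Step 4.* Let $w=S_1-S_1'$, so that $|w|\le2$ and $\mathcal Hw=r_1-r_1'$. We have $\|W^*w\|=\mathbb E[gw]$ for some standard Gaussian $g$. By (17) and $\beta\le 1$,

$$\|r_1-r_1'\|\ge\|w\|-\|W^*w\|\ge\chi(\|w\|).$$

This proves the lemma. ∎

In the canonical system, the first coordinates of every minimizing sequence therefore converge in $L^2$ to one variable $x^*$. Let $\mu$ be its law.

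In any other system, Lemmas 3 and 5 show that the first coordinate of a nearly optimal configuration is close to the copy of $x^*$. Together with Lemma 1(b), this proves part 1.

### B. Convergence of the outputs

Let $\psi$ be a bounded function of finitely many $\xi_j$. Near-minimizers for $V(\lambda\psi)$ have cost $V+O(\lambda)$. Lemma 5 therefore gives

$$V(\lambda\psi)=V+2\lambda\,\mathbb E[\psi x^*]+o(\lambda).$$

Evaluate the objective in (16), with $\lambda\psi$ in place of $\psi$, at an optimal solution of (2). Using Theorem 1 and both signs of $\lambda$, we obtain

$$\langle\boldsymbol\psi,\hat x\rangle_K\to\mathbb E[\psi x^*]\quad\text{in probability.}\tag{19}$$

We next bound the norm of $\hat x$. Fix $\varepsilon\in(0,1)$ and put

$$\ell=\beta\Big(\frac\varepsilon2\,\chi\big(\sqrt{\varepsilon/2}\big)\Big)^2>0 .$$

Take a certificate from Lemma 2 with $\psi=0$ and $\delta=\ell/2$. The sum of $L_K$ over the columns of an optimal $\mathbf S$ is at most $\delta+o_P(1)$. Applying (15) to all columns but the first gives

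$$L_K(\hat x-\mathbf 1,1)\le\ell/2+o_P(1).\tag{20}$$

Choose bounded continuous functions $\psi_1,\psi_2,\dots$ of $(\xi_0,\dots,\xi_T)$ that are dense in $L^2(\mathcal F_T)$. By (19), there is a sequence $n_K\to\infty$ such that, with probability tending to one, $\mathbf x=\hat x$ satisfies

$$\big|\langle\boldsymbol\psi_i,\mathbf x\rangle_K-\mathbb E[\psi_ix^*]\big|\le1/n_K\qquad(i\le n_K).\tag{21}$$

Let $\mathcal E_K$ consist of the pairs $(\mathbf x-\mathbf 1,1)$ for which $\mathbf x\in[-1,1]^K$ satisfies (21) and $\langle\mathbf x,\mathbf x\rangle_K\ge\mathbb E(x^*)^2+\varepsilon$.

Consider a limit point $e=x-1$ of a sequence in $\mathcal E_K$, as in Appendix II-C. Since $\mathbf x$ is bounded, $m=0$. By (21), $\mathbb E[x\mid\mathcal F_T]=\mathbb E[x^*\mid\mathcal F_T]$, and hence $\mathbb Ef_e^2\ge\varepsilon$. Since $f_e\le1$, it follows that $\Pr\{f_e^2\ge\varepsilon/2\}\ge\varepsilon/2$.

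Apply (17) conditionally on $\mathcal F_T$, to $w=e-\mathbb E[e\mid\mathcal F_T]$. This gives

$$\mathbb Ef_e-\mathbb E[ge]\ge\mathbb E\chi(f_e)\ge\sqrt{\ell/\beta}.$$

Because $\beta\le1$, we also have $\sqrt\beta\,\mathbb Ef_e\le\rho(e)$. Combining these facts with (9) yields

$$\lim A_K\ge\big(\rho(e)-\sqrt\beta\,\mathbb E[ge]\big)^2-\big(\rho(e)-\sqrt\beta\,\mathbb Ef_e\big)^2\ge\beta\big(\mathbb Ef_e-\mathbb E[ge]\big)^2\ge\ell .$$

By (T), $\min_{\mathcal E_K}L_K\ge\ell-o_P(1)$. Comparison with (20) shows that $(\hat x-\mathbf 1,1)\notin\mathcal E_K$ with probability tending to one. Since $\varepsilon$ is arbitrary,

$$\langle\hat x,\hat x\rangle_K\le\mathbb E(x^*)^2+o_P(1).$$

Now apply (19) with $\psi=\mathbb E[x^*\mid\mathcal F_T]$. We obtain

$$\langle\hat x-\boldsymbol\psi,\hat x-\boldsymbol\psi\rangle_K\le\|x^*-\psi\|^2+o_P(1).$$

The entries of $\boldsymbol\psi$ are i.i.d. copies of $\psi$, and $\psi\to x^*$ in $L^2$ as $T\to\infty$. This proves part 2 and the first assertion of part 3.

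### C. Absence of an atom at zero

Let $\beta<1$. Apart from an additive constant, (2) depends on $y$ only through $\mathbf m=H^Ty$. Choose an optimal $\mathbf S$ as a measurable function of $(H,\mathbf m)$.

Write $\mathbf s_k$ for row $k$ of $\mathbf S$ and $h_k$ for column $k$ of $H$. The unnormalized objective depends on $\mathbf s_k$ through $-2F_k^T\mathbf s_k$, where

$$F_k=(yu^T-H\mathbf S)^Th_k+|h_k|^2\mathbf s_k .$$

At the optimum, $F_k=|F_k|\mathbf s_k$. Rotating $\mathbf s_k$ by an angle $\vartheta$ therefore costs at most $|F_k|\vartheta^2$.

The optimal residual has Frobenius norm at most $\sigma|z|$, since the transmitted vector is feasible. Hence $\sum_k|F_k|^2\le c_3K$ with probability tending to one, for a constant $c_3$.

Fix $H$ and all coordinates of $\mathbf m$ except $m_k$. Suppose that two values $m_k$ and $m_k+t$, with $t>0$, both give $|\hat x_k|\le\varepsilon$ and $|F_k|\le M$. We compare the two optima in two ways.

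- Using the second solution in the first problem shows that the optimum decreases by at most $2t\varepsilon$.
- Rotate $\mathbf s_k$ in the first solution by the angle $8\varepsilon$ toward $u$. For small $\varepsilon$, this raises $x_k$ to at least $3\varepsilon$. The optimum therefore decreases by at least $6t\varepsilon-64M\varepsilon^2$.

It follows that $t\le16M\varepsilon$.

Given $H$ and the other coordinates, $m_k$ is Gaussian with variance at least $\sigma^2\lambda_{\min}(H^TH)$. This lower bound converges to $\sigma^2(1-\sqrt\beta)^2>0$. By part 2, we conclude that

$$\mu((-\varepsilon,\varepsilon))\le c_3/M^2+c_4M\varepsilon$$

for a constant $c_4$. Let $\varepsilon\to0$ and then $M\to\infty$. ∎

## Appendix IV. Proof of Theorem 3

*Upper bound.* Let $G'\sim\mathcal N(0,I_n)$ be independent of $G$. Consider the admissible pair with Gaussian vector $(G,G')$ and unit vector $S=(x,\,sG'/|G'|)$. Both matrices in (3) are diagonal, and (6) gives

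$$J=\frac{\kappa^2\tau^2}\beta+\Big(\frac\omega{\sqrt\beta}-\sqrt\beta\,\mathbb Es\,\frac{\mathbb E|G'|}{\sqrt n}\Big)^2\ \longrightarrow\ \frac{\kappa^2\tau^2+\theta^2\omega^2}\beta\qquad(n\to\infty).\tag{22}$$

*Lower bound.* By Lemma 3, we may work in any convenient system. Take a space carrying $G$ and an independent sequence of i.i.d. standard Gaussians. Put $p=x-1-\nu\mathsf z$, so that $\|p\|=\tau/\sqrt\beta$, and let $k=p/\|p\|$. Let $W$ map $k$ to $-G$, and map an orthonormal basis of $k^\perp$ to the other Gaussians.

The residual of $x$ is $r=p+\sqrt\beta W^*x=\kappa p$. By (5) and $\theta=\alpha\kappa$,

$$\mathcal H^*r=\kappa(x-t)=-\Lambda x,\qquad\text{where }\ \Lambda=\theta(\omega/s-1).$$

The variable $\Lambda$ is integrable, since $1/s\le1+|t|/(\alpha\omega)$. Define $\Psi(v)=\|\mathcal Hv\|^2+\mathbb E[\Lambda v^2]$.

For a configuration $S$, put $w=S_1-x$. The constraint $|S|=1$ reads $2xw=s^2-w^2-\sum_{a\ge2}S_a^2$. Expanding the cost gives

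$$\operatorname{cost}(S)=\|r\|^2-\mathbb E[\Lambda s^2]+\Psi(w)+\sum_{a\ge2}\Psi(S_a).$$

By (6), the first two terms add up to the limit in (22). It remains to show that $\Psi(v)\ge0$ for bounded $v$.

Let $v_0=\mathbb E[v\mid G]$ and $f=\operatorname{Var}(v\mid G)^{1/2}$. The components along $k$ are

$$\langle v,k\rangle=\frac{\sqrt\beta}\tau\,\mathbb E[(x-1)v_0],\qquad\langle\mathcal Hv,k\rangle=\frac{\sqrt\beta}\tau\,\mathbb E[(x-t)v_0].$$

As in (8), the component of $W^*v$ orthogonal to $k$ has norm at most $\mathbb Ef$. Since $0<\theta<1$, any vectors $v_1,v_2$ satisfy

$$\|v_1+v_2\|^2\ge\theta\|v_1\|^2-\frac\theta{1-\theta}\|v_2\|^2 .$$

Apply this on $k^\perp$ to obtain

$$\Psi(v)\ge\langle\mathcal Hv,k\rangle^2-\theta\langle v,k\rangle^2+\theta\omega\,\mathbb E\frac{v_0^2+f^2}s-\frac{\theta\beta}{1-\theta}(\mathbb Ef)^2 .$$

By Cauchy–Schwarz, $\beta(\mathbb Ef)^2\le\beta\,\mathbb Es\ \mathbb E[f^2/s]=(1-\theta)\omega\,\mathbb E[f^2/s]$. The terms containing $f$ therefore have a nonnegative sum.

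Finally, write $x-1=\big(x-1+a(t-x)\big)+a(x-t)$. Two further applications of Cauchy–Schwarz give

$$\theta\langle v,k\rangle^2\le\left(\frac{\beta\,\mathbb E[s(x-1+a(t-x))^2]}{\omega\tau^2}+\theta a^2\right)\left(\theta\omega\,\mathbb E\frac{v_0^2}s+\langle\mathcal Hv,k\rangle^2\right).$$

By (7), the first factor is at most one. Thus $\Psi(v)\ge0$, and the formula for $V$ follows.

The pairs in (22) form a minimizing sequence with $S_1=x$. For $\beta\le1$, Theorem 2 identifies $\mu$ with the law of $x$. This law has no atoms, and $x<0$ exactly when $t<0$. Hence $P_K\to Q(1/\tau)$. ∎

## Appendix V. Proof of Theorem 4

*Part 1.* Extend $\eta$ to $\alpha\in[0,1]$ by defining $\eta(t)$ as the minimizer over $[-1,1]$ of

$$(1-\alpha)x^2/2-\alpha\omega\sqrt{1-x^2}-tx .$$

This function is strictly convex, so $\eta(t)$ is continuous in $(\alpha,\omega,t)$. For $\alpha=0$, it clips $t$ to $[-1,1]$.

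Fix $\tau_1>\sigma$ and a small $\omega_0>0$. On the box $[0,1]\times[\omega_0,\sqrt\beta]\times[\sigma,\tau_1]$, consider the map

$$(\alpha,\omega,\tau)\longmapsto\Big(\alpha+\theta-\alpha\kappa,\ \ \sqrt{\beta\,\mathbb Es^2},\ \ \sqrt{\sigma^2+\beta\,\mathbb E(1-x)^2}\Big),$$

with each coordinate clipped to its interval. By Brouwer's theorem, this map leaves some point of the box unchanged. We examine the clipping at that point.

For $\omega\le1$, the inequality $|t|\le\omega/2$ implies $|x|\le1/2$. Hence $\mathbb Es^2\ge c\,\omega$, with $c>0$ depending only on $\sigma$ and $\tau_1$. For small $\omega_0$, this excludes $\omega=\omega_0$. Thus $\omega^2=\beta\,\mathbb Es^2$, and

$$\theta=1-\sqrt\beta\,\mathbb Es/\|s\| .$$

If $\alpha=0$, then $\theta\le0$. But in this case $\Pr\{s>0\}<1/2$, so $\theta>1-\sqrt{\beta/2}\ge0$, a contradiction.

If $\alpha=1$, then $\theta\ge\kappa$. But in this case $\eta'(t)=s^3/\omega$, and Gaussian integration by parts gives $\kappa=1-\beta\,\mathbb Es^3/\omega>\theta$, a contradiction.

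Therefore $0<\alpha<1$ and $\theta=\alpha\kappa$.

Choose $\tau_1^2=\sigma^2+4\beta$. The third coordinate is then never clipped, so all of (6) holds. Since $x\le1$,

$$\beta\,\mathbb E[Gx]=\beta\,\mathbb E[(-G)(1-x)]\le\beta\,\|(-G)_+\|\,\|1-x\|=\sqrt{\beta/2}\,\sqrt{\tau^2-\sigma^2}<\tau .$$

Hence $\kappa>0$.

*Part 2.* For $a=1$, condition (7) reads $\mathbb E[s(G^2-1)]\le0$. As a function of $t$, $s$ is even and decreasing in $|t|$. It is therefore a mixture of indicators of the sets $\{|t|\le\ell\}$, $\ell>0$.

Direct integration shows that $\mathbb E[(G^2-1)1_{\{|t|\le\ell\}}]$ is a positive multiple of

$$\sinh(\ell/\tau^2)-\ell\cosh(\ell/\tau^2).$$

For $\tau\ge1$ this is nonpositive, because $\tanh(\ell/\tau^2)\le\ell$.

*Part 3.* Repeat the construction of part 1 with $\tau_1=2\sigma$. The resulting point satisfies the last two equations of (6), and $\theta\ge\alpha_0:=1-\sqrt\beta>0$. Thus $\kappa>0$. Since $\eta$ is increasing, $\kappa\le1$, and so $\alpha\ge\alpha_0$.

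Choose $\delta\in(0,\alpha_0)$ such that $\beta'=\beta(1-\delta/\alpha_0)^{-2}<1$. For $t\ge1-\delta$, (5) gives

$$\alpha\omega x/s=t-(1-\alpha)x\ge\alpha-\delta,$$

and hence $s\le\omega/(1-\delta/\alpha_0)$. Put $q=Q(\delta/\tau)$. Then $\omega^2\le\beta'\omega^2+\beta q$, so $\mathbb Es^2\le q/(1-\beta')$.

For $x\ge0$ we have $1-x\le s^2$, while $\Pr\{x<0\}\le q$. Therefore

$$\mathbb E(1-x)^2+\mathbb E(1-x)^4\le c_5\,q\le c_5\,e^{-\delta^2/(8\sigma^2)},$$

where $c_5$ depends only on $\beta$.

For small $\sigma$, the third coordinate is thus not clipped. We obtain a fixed point with $\tau^2-\sigma^2\le e^{-c/\sigma^2}$ for a suitable $c>0$. For small $\sigma$ we also have

$$\beta\,\mathbb E[s(1-x)^2]\le\omega\sqrt{\beta\,\mathbb E(1-x)^4}\le\omega\tau^2 ,$$

which is (7) with $a=0$. ∎
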